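# Stable Hyperelliptic Curves, Cross-Ratios and Binary Forms

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A smooth complex hyperelliptic curve of genus $g\ge2$ is determined by its $2g+2$ branch points in $\mathbb P^1$, and these are the roots of a binary form. This identifies the coarse moduli space $\mathcal H_g$ of such curves with the moduli space $\mathcal B_{2g+2}$ of forms of degree $2g+2$ with distinct roots. The first space is compactified by its closure $\overline{\mathcal H}_g$ in the moduli space $\overline{\mathcal M}_g$ of stable curves, the second by the moduli space $\overline{\mathcal B}_{2g+2}$ of semistable forms. This note gives a short proof of the following theorem of Avritzer and Lange [AL, Theorem 1.1].

**Theorem 1.1.** *For every $g\ge2$ there is a holomorphic map $f_g:\overline{\mathcal H}_g\to\overline{\mathcal B}_{2g+2}$ whose restriction to $\mathcal H_g$ is the canonical isomorphism onto $\mathcal B_{2g+2}$.*

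The earlier proofs known to me first identify $\overline{\mathcal H}_g$ with $\overline M_{0,2g+2}/S_{2g+2}$, using the moduli spaces of stable pointed rational curves and of admissible covers. They then map this space to $\overline{\mathcal B}_{2g+2}$, by contracting a marked tree onto its central component [AL], by Chow quotients [Ka, Theorems 0.4.3 and 4.1.8], or by weighted pointed curves [Ha, Section 8]. For a recent use of this route see [R].

The proof below needs no intermediate moduli space, no dual graphs and no contraction of curves in families, and it treats all boundary points alike. It rests on two observations. Cross-ratios of branch points omit $0,1,\infty$, so Picard's theorem extends them to the boundary. And if the tightest majority of the branch points is rescaled to diameter $1$, no majority can collide in the limit, so the limit is semistable.

In Section 2 we obtain charts of $\overline{\mathcal H}_g$ from the Kuranishi family of a stable curve. The results there are known (see [DM, Theorem 1.13], [ACG, Chapter XI], [Co]), and we include short proofs. In particular, a count of Euler numbers replaces the inductive proofs that the hyperelliptic involution is unique ([ACG, Chapter X, Lemma 3.5], [Sc]). Section 3 proves the two observations. The first is a special case of a theorem of Kiernan [Ki], which we derive from the one-variable theorem. The second is a metric counterpart of the central component of [AL] and of the normalization of cluster pictures in [DDMM]. Section 4 deduces Theorem 1.1, ending, as in [AL], with Riemann's extension theorem. The plan of extending a moduli map across normal crossings is familiar from Borel [Bo] and from de Jong and Oort [JO].

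## 2. The local structure of $\overline{\mathcal H}_g$

We write $D$ for the unit disc, $D^*=D\setminus\{0\}$, and $\chi$ for the topological Euler number. The smooth locus $C_{ns}$ of a complete connected nodal curve $C$ of arithmetic genus $g$ has $\chi(C_{ns})=2-2g$. The curve is *stable* if every connected component of $C_{ns}$ has negative Euler number.

Let $C$ be stable of genus $g$, with finite automorphism group $G$. We use the standard local description of $\overline{\mathcal M}_g$ [ACG, Chapter XI, §§3–6, and Chapter XII, §2]. There is a family of stable curves $\pi:\mathcal C\to K$ over a complex manifold, the *Kuranishi family*, with fibre $C_0=C$ over a point $0\in K$. The action of $G$ on $C$ extends to compatible actions on $\mathcal C$ and $K$, and the following hold.

**(K1)** Every isomorphism between fibres is induced by an element of $G$, and the moduli map identifies $K/G$ with an open subspace of $\overline{\mathcal M}_g$.

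**(K2)** The singular fibres are those over $\{t_1\cdots t_\delta=0\}$, where $t_1,\dots,t_\delta$ are part of a coordinate system centred at $0$.

A finite group action can be linearized at a fixed point. So we may take $K$ to be a ball on which $G$ acts linearly; the $t_i$ need not be linear. The spaces $H^1(C_s,\mathcal O)$ all have dimension $g$, so they are the fibres of the $G$-equivariant vector bundle $E=R^1\pi_*\mathcal O_{\mathcal C}$.

**Lemma 2.1.** *The group $G$ acts faithfully on $H^1(C,\mathcal O)$.*

*Proof.* Let $N$ be the kernel of the action and $B=C/N$. The image in $B$ of a smooth point is smooth. The image of a node is smooth if its stabilizer interchanges the branches, and is a node otherwise. Since $H^1(B,\mathcal O)=H^1(C,\mathcal O)^N$, the connected nodal curve $B$ has arithmetic genus $g$. As $C_{ns}/N$ is $B_{ns}$ minus a finite set,
$$\chi(C_{ns}/N)\le\chi(B_{ns})=\chi(C_{ns}).\tag{1}$$

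Let $Y$ be a connected component of $C_{ns}/N$, let $X$ be its preimage, and let $d$ be the degree of $X\to Y$. Stability gives $\chi(X)<0$, and the Hurwitz formula gives $\chi(X)\le d\,\chi(Y)$. Hence $\chi(Y)\ge\chi(X)/d\ge\chi(X)$, and the last inequality is strict if $d>1$. Summing over $Y$ and comparing with (1), we find that $d=1$ for every $Y$. So $N$ is trivial. ∎

**Proposition 2.2.** *The space $\overline{\mathcal H}_g$ is normal. For every $[C]\in\overline{\mathcal H}_g$ there is a family of stable curves over a polydisc $D^n$, with central fibre $C$ and with a fibrewise involution, such that:*

(a) *its moduli map is an open map $q:D^n\to\overline{\mathcal H}_g$;*

(b) *over $(D^*)^n$ the fibres are smooth and the involution is the hyperelliptic one.*

*Proof.* Since $[C]$ lies in the closure of $\mathcal H_g$, some fibre $C_s$ of the Kuranishi family is smooth and hyperelliptic. By (K1), its hyperelliptic involution is induced by an element $\iota\in G$ fixing $s$. The fixed locus $S\subset K$ of $\iota$ is a linear section of a ball, hence a connected manifold. As $\iota$ has finite order, its eigenvalues on $E|_S$ are constant. It acts as $-1$ on $E_s$, and therefore on all of $E|_S$, in particular on $E_0$. By Lemma 2.1, $\iota$ is a central involution of $G$ and does not depend on $s$.

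Conversely, the quotient by $\iota$ of any smooth fibre over $S$ has $H^1(\mathcal O)=0$, so it is $\mathbb P^1$. Thus the preimage of $\mathcal H_g$ in $K$ is $S\setminus\{t_1\cdots t_\delta=0\}$. This set is nonempty, hence dense in $S$. It follows that
$$\overline{\mathcal H}_g\cap(K/G)=S/G.$$
This is an equality of complex spaces, since invariant functions on $S$ extend locally, by averaging, to invariant functions on $K$. So $\overline{\mathcal H}_g$ is normal and $S\to\overline{\mathcal H}_g$ is open.

It remains to choose coordinates on $S$. The involution $\iota$ preserves the divisor in (K2). Near $0$ we therefore have $\iota^*t_i=u_it_{\sigma(i)}$, with units $u_i$ and a permutation $\sigma$ satisfying $\sigma^2=1$. On $S$ this reads $t_i=u_it_{\sigma(i)}$. Hence the singular fibres over $S$ lie over the zeros of the $t_i$ with $i\le\sigma(i)$. Moreover $u_i(0)=1$ if $\sigma(i)=i$, because $t_i|_S\not\equiv0$. So the covectors at $0$
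$$dt_i+\iota^*dt_i=dt_i+u_i(0)\,dt_{\sigma(i)},\qquad i\le\sigma(i),$$
are linearly independent. Being invariant, they vanish on the $(-1)$-eigenspace of $\iota$ in $T_0K$. Their restrictions $2\,dt_i$ to the $(+1)$-eigenspace $T_0S$ are therefore still independent. Complete these $t_i|_S$ to a coordinate system of $S$, and restrict the family to a small polydisc, rescaled to $D^n$. ∎

## 3. Cross-ratios and binary forms

Let $m\ge3$. A nonzero binary form of degree $m$ is given, up to a scalar, by its roots $x_1,\dots,x_m\in\mathbb P^1$. It is *semistable* if no root has multiplicity greater than $m/2$. About $\overline{\mathcal B}_m$ we need only what comes with its construction as a quotient [MFK, Chapter 4]: on the open set of semistable $m$-tuples in $(\mathbb P^1)^m$, the map
$$(x_1,\dots,x_m)\longmapsto[x_1,\dots,x_m]\in\overline{\mathcal B}_m$$
is holomorphic and invariant under Möbius transformations.

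**Theorem 3.1.** *Let $x_1,\dots,x_m:(D^*)^n\to\mathbb P^1$ be holomorphic maps whose values are pairwise distinct at every point. Then the map $[x_1,\dots,x_m]:(D^*)^n\to\overline{\mathcal B}_m$ extends holomorphically to a neighbourhood of $0$ in $D^n$.*

We shall move three of the roots to $0,1,\infty$. The next lemma shows that the other roots then extend, whichever three are chosen. The only remaining task is to choose them so that the limit is semistable.

**Lemma 3.2.** *Every holomorphic function $h:(D^*)^n\to\mathbb C\setminus\{0,1\}$ extends to a holomorphic map $D^n\to\mathbb P^1$.*

*Proof.* Let $k_i$ be the winding number of $h$ along a loop around $z_i=0$. These loops generate the fundamental group, so
$$h=z_1^{k_1}\cdots z_n^{k_n}\,e^u$$
with $u$ holomorphic on $(D^*)^n$. Fix nonzero values of all variables except $z_i$. By the great Picard theorem $h$ is meromorphic at $z_i=0$, and by the argument principle its order there is $k_i$. So $e^u$ has neither a zero nor a pole there, and the singularity of $u$ is removable. Hence the Laurent series of $u$ contains no negative power of any $z_i$, and $u$ is holomorphic on $D^n$.

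Write $h=Pe^u/Q$, where $P$ and $Q$ are monomials with no common variable. If one of them is constant, then $h$ or $1/h$ is holomorphic on $D^n$ and we are done.

Otherwise $v=Q-Pe^u$ vanishes at $0$. It has no zero on $(D^*)^n$, where it equals $Q(1-h)$. Its zero set has pure codimension one, so it contains a hyperplane $\{z_i=0\}$. One of the two monomials does not involve $z_i$. Take a point whose nonzero coordinates are exactly the variables of that monomial. At this point $z_i=0$, but exactly one of $P$ and $Q$ vanishes, so $v\neq0$. This is a contradiction. ∎

*Proof of Theorem 3.1.* Put $r=\lfloor m/2\rfloor+1$. Then $2\le r\le m-1$, and an $m$-tuple is semistable exactly when no $r$ of its entries coincide. Applying at each point the Möbius transformation that sends $x_1,x_2,x_m$ to $0,1,\infty$, we may assume $x_m\equiv\infty$.

For $z\in(D^*)^n$, consider the $r$-element subsets of $\{x_1(z),\dots,x_{m-1}(z)\}\subset\mathbb C$. Choose one of least Euclidean diameter, say $\{x_i(z):i\in J\}$, and choose $a,b\in J$ such that $|x_a(z)-x_b(z)|$ is that diameter. There are only finitely many triples $(J,a,b)$, so one of them serves for all terms of some sequence $z^{(\nu)}\to0$. Fix this triple and define, on all of $(D^*)^n$,
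$$y_i=\frac{x_i-x_a}{x_b-x_a}\quad(i<m),\qquad y_m=\infty.$$
Then $[y_1,\dots,y_m]=[x_1,\dots,x_m]$. The maps $y_a,y_b,y_m$ are the constants $0,1,\infty$, and the other $y_i$ omit these values. By Lemma 3.2, every $y_i$ extends to a holomorphic map $D^n\to\mathbb P^1$.

At each point $z^{(\nu)}$ we have:

(i) $|y_i|\le1$ for the $r$ indices $i\in J$;

(ii) any $r$ of the numbers $y_1,\dots,y_{m-1}$ form a set of diameter at least $1$.

Let $\nu\to\infty$. By (i), at most $m-r<r$ of the points $y_i(0)$ equal $\infty$. By (ii), no $r$ of them equal the same complex number. So $(y_1,\dots,y_m)$ is semistable at $0$, and hence on a neighbourhood of $0$. There $[y_1,\dots,y_m]$ is the required extension. ∎

## 4. The holomorphic map $f_g$

*Proof of Theorem 1.1.* Put $m=2g+2$ and let $f:\mathcal H_g\to\mathcal B_m\subset\overline{\mathcal B}_m$ be the canonical map. We first show that $f$ has a limit at every point $[C]\in\overline{\mathcal H}_g$.

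Take the family of Proposition 2.2. Over $(D^*)^n$ the involution has the local form $(w,z)\mapsto(-w,z)$ at its fixed points. So the quotient is a smooth family of projective lines, that is, a holomorphic $\mathbb P^1$-bundle, and the branch points form an unramified covering of $(D^*)^n$ of degree $m$. The base change
$$\rho:D^n\to D^n,\qquad\rho(z)=(z_1^{m!},\dots,z_n^{m!})$$
kills the monodromy of this covering. The branch points become $m$ disjoint holomorphic sections. Three of them trivialize the bundle, so we may regard the sections as maps $x_1,\dots,x_m:(D^*)^n\to\mathbb P^1$.

The map $p=q\circ\rho:D^n\to\overline{\mathcal H}_g$ is open, $p(0)=[C]$, and $f\circ p=[x_1,\dots,x_m]$ on $(D^*)^n$. By Theorem 3.1, this last map extends to a holomorphic map $F$ on an open neighbourhood $W$ of $0$. By continuity, $F=f\circ p$ on all of $W\cap p^{-1}(\mathcal H_g)$. If $V$ is an open neighbourhood of $F(0)$, then $p(F^{-1}(V))$ is a neighbourhood of $[C]$, and $f$ maps its intersection with $\mathcal H_g$ into $V$. Thus $f$ has the limit $F(0)$ at $[C]$.

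Since $\mathcal H_g$ is dense and $\overline{\mathcal B}_m$ is metrizable, these limits define a continuous extension $f_g:\overline{\mathcal H}_g\to\overline{\mathcal B}_m$. It is holomorphic outside the nowhere dense analytic set $\overline{\mathcal H}_g\setminus\mathcal H_g$, and $\overline{\mathcal H}_g$ is normal. Riemann's extension theorem, applied to the coordinates of a local embedding of $\overline{\mathcal B}_m$ in affine space, shows that $f_g$ is holomorphic. ∎

Both spaces are projective, so $f_g$ is a morphism of varieties by Chow's theorem. Since $\mathcal H_g$ is dense, it is the same map as the one constructed in [AL].
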